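\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Th}{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{varrem}[Thm]{}
\newtheorem{Ex}[Thm]{Example}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\rk}{rk}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FC}{{FC}^-}
\newcommand{\fr}{\mathfrak}

\begin{document}
\title[Growth formula and algebraic hull]{A short proof of the growth formula
and the embedding theorem for groups with polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
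\subjclass[2020]{Primary 22D05; Secondary 22E25, 20F69, 20G20}

\begin{abstract}
Losert expressed the growth of a locally compact group of polynomial growth by
the ranks of a special $\FC_G$-series. His proof depends on an extensive
structure theory for the algebraic hull of such a group. We obtain the full
result from one proposition on Zariski dense subgroups. The same proposition
gives a short proof that the algebraic hull exists and is unique.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction and Main results}

Consider a locally compact (l.c.)\ group $G$ with Haar measure $\lambda$,
generated by a compact symmetric neighbourhood $\Omega$ of the identity $e$.
One says that $G$ has {\it polynomial growth} if $\lambda(\Omega^n)$ is bounded
by a polynomial in $n$, and that it has {\it growth} $d$ if
$\lambda(\Omega^n)/n^d$ stays between two positive constants.

Our aim is a simple proof of Losert's theorem on the growth formula
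(\cite{Lo4}\;Th.\,1.2), which is Theorem\;\ref{thB} below. Its statement refers
to his embedding theorem (\cite{Lo3}\;Th.\,2, quoted as Theorem\;0 in
\cite{Lo4}). We prove that theorem as well, so that no result of \cite{Lo3} or
\cite{Lo4} is assumed.

\begin{Th}\label{thA}
Suppose that the compactly generated l.c.\ group $G$ has polynomial growth and
that $\{e\}$ is its only compact normal subgroup. Then there are a connected,
simply connected nilpotent Lie group $\widetilde N$ and a compact subgroup $K$
of $\Aut(\widetilde N)$ such that $G$ is isomorphic to a closed co-compact
subgroup of $\widetilde G=\widetilde N\rtimes K$, with $\widetilde NG$ dense in
$\widetilde G$. Such an embedding is unique up to an isomorphism of
$\widetilde G$.
\end{Th}

The group $\widetilde G$ is the {\it algebraic hull} of $G$. For any group $H$
we write $C_0(H)=H$, $C_{n+1}(H)=[H,C_n(H)]$. The rank $\rk$ and the notion of
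an $\FC_G$-group are recalled in \ref{rank}.

\begin{Th}\label{thB}
With $G\subseteq\widetilde N\rtimes K$ as in Theorem\;\ref{thA}, put
$H_n=G\cap C_n(\widetilde N)$ for $n\ge0$.

{\rm (i)} The growth of $G$ is
\[ d=\rk(G/H_0)+\sum_{n\ge1}n\,\rk(H_{n-1}/H_n). \]

{\rm (ii)} $H_0$ is the largest nilpotent normal subgroup $N$ of $G$. For every
$n\ge1$:
\begin{itemize}
\item $H_n$ is normal in $G$, and $G/H_n$ has no compact normal subgroup other
than $\{e\}$;
\item $C_n(\widetilde N)/H_n$ and $H_n/(\overline{[G,G]}\cap H_n)$ are compact;
\item $H_{n-1}/H_n$ is torsion free, central in $N/H_n$, and an $\FC_G$-group.
\end{itemize}
\end{Th}

In \cite{Lo3}, Theorem\;\ref{thA} is reached by extending the splitting theory
of Wang \cite{Wa} to a class of disconnected solvable Lie groups.
Theorem\;\ref{thB} is then derived in \cite{Lo4} with the help of an auxiliary
almost nilpotent extension of $G$ and further structure theory
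(\cite{Lo3}\;Th.\,3, Prop.\,3.8, 4.4, 4.8, Cor.\,4.6, 4.9, 4.10). We know of no
other proofs in this generality. Breuillard (\cite{Br}\;Th.\,1.2), also using
Wang's work, embeds a co-compact subgroup of $G$ into a simply connected
solvable Lie group.

We replace this theory by Proposition\;\ref{key}. It rests on a short
observation. The Lie algebra of a Zariski dense subgroup $G$ of
$\widetilde N\rtimes K$ is an ideal, and the quotient by this ideal is nilpotent
by Gromov's theorem for $G/G^0$. The Lie algebra of $K$ acts semisimply, so it
acts trivially on that quotient. This reduces everything to Malcev's theory of
nilpotent groups, and Theorem\;\ref{thB} follows directly (Section\;3). Applied
to the graph of an isomorphism, the proposition shows that hulls are unique.
Uniqueness in turn allows one to construct the hull by induction along a series
with factors $\Z$, $\R$ or compact (Section\;4). As in \cite{Lo3}, we start from
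the theorems of Gromov \cite{Gr} and Losert \cite{Lo1} and the basic results of
Guivarc'h \cite{Gu}.

Both theorems are Losert's, and Section\;2 overlaps in content with
\cite{Lo3}\;Sec.\,4. What is offered here is the proof, and several of its
devices are borrowed. The graph argument is classical for Malcev completions and
Mostow's algebraic hulls (\cite{Ra}\;Ch.\,II,\,IV). Our version, based on
properness, is modelled on Witte (\cite{Wi}\;Sec.\,3). Extending automorphisms
in order to adjoin one generator at a time is a standard way to construct the
Malcev completion. Corollary\;\ref{affine} is an analogue of Bieberbach's second
theorem; for discrete groups see Auslander \cite{Au} and Lee and Raymond
\cite{LR}. Affine actions of virtually polycyclic groups on nilpotent Lie groups
were constructed by Dekimpe \cite{De} and Baues \cite{Ba}. Finally, step
$(\gamma)$ in Proposition\;\ref{step} is the usual semisimple splitting, needed
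here only for one automorphism or one derivation.

\section{Notations and auxiliary results}

\begin{varrem}\label{top}
Homomorphisms are continuous and l.c.\ groups are $\sigma$-compact, so that
surjective homomorphisms are open. $G^0$ denotes the identity component. Lie
algebras are denoted by the corresponding German letters. We use two elementary
remarks.
\begin{enumerate}
\item[(T1)] A homomorphism which is proper on a closed co-compact subgroup is
proper.
\item[(T2)] Let $G,M$ be closed subgroups of $E$, with $M$ normal and $G\cap M$
co-compact in $M$. Then $GM$ is closed, so $G/(G\cap M)$ is a closed subgroup of
$E/M$.
\end{enumerate}
\end{varrem}

\begin{varrem}\label{rank}
A group on which $G$ acts is an {\it $\FC_G$-group} if all orbits are relatively
compact. $B(H)$ is the subgroup formed by the elements of $H$ with relatively
compact conjugacy class. If a group is isomorphic to $\R^a\times\Z^b$ modulo a
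compact normal subgroup, its {\it rank} is $a+b$. If $H/B(H)$ is compact, one
puts $\rk(H)=\rk(B(H))$, as in \cite{Lo4}\;1.1. The rank of a closed subgroup of
a real vector space is the dimension of its span.
\end{varrem}

\begin{varrem}\label{growth}
The following results on compactly generated l.c.\ groups are assumed.
\begin{enumerate}
\item[(G1)] Polynomial growth passes to quotients and to closed compactly
generated subgroups. Polynomial growth and its degree are the same for the
source and the target of a proper homomorphism with co-compact image
(\cite{Gu}\;Th.\,I.2--I.4).
\item[(G2)] A connected, simply connected nilpotent Lie group $U$ has growth
$\sum_{n\ge1}n\dim(C_{n-1}(U)/C_n(U))$ (\cite{Gu}\;Th.\,II.1).
\item[(G3)] A discrete group of polynomial growth has a nilpotent subgroup of
finite index (\cite{Gr}).
\item[(G4)] A group of polynomial growth is a Lie group modulo some compact
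normal subgroup (\cite{Lo1}\;Th.\,2). A connected Lie group of polynomial growth
is compact modulo its radical (\cite{Gu}, \cite{Je}).
\end{enumerate}
(G4) is used only in the proof of Theorem\;\ref{thA}.
\end{varrem}

\begin{varrem}\label{alg}
The letter $U$ always stands for a connected, simply connected nilpotent Lie
group, and $K$ for a compact Lie group. The group
$\Aff(U)=U\rtimes\Aut(U)$ acts on $U$ by $x\mapsto u\,\theta(x)$, and $\theta$
is called the {\it linear part} of $u\theta$. Identifying $U$ with $\fr u$ makes
$U$ and $\Aff(U)$ real linear algebraic groups.

Compact linear groups are Zariski closed and their representations are
polynomial. Hence every semidirect product $E=U\rtimes K$ is a real linear
algebraic group, with underlying variety $\fr u\times K$. We use the following
standard facts (see \cite{Bo}, \cite{OV}). Polynomial homomorphisms of real
algebraic groups have closed image. The Zariski closure of a nilpotent group is
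nilpotent. A Zariski closed group contains the Jordan components of its
elements. If $G$ is Zariski dense in $E$, the Zariski closure of a subgroup of
finite index in $G$ has finite index in $E$, hence contains $E^0=UK^0$. We also
need:
\begin{enumerate}
\item[(A1)] (Malcev; \cite{Ra}\;Th.\,2.1,\,2.3) The Zariski closed subgroups of
$U$ are the closed connected ones. A closed subgroup $L$ is co-compact in $U$
iff it is Zariski dense, and then $C_n(L)$ is Zariski dense in $C_n(U)$.
\item[(A2)] (Iwasawa; \cite{Ho}\;Th.\,III.2.3,\,XV.3.1) If $U$ is a closed
normal co-compact subgroup of a Lie group $P$, then $P=U\rtimes K$ for some $K$,
and every compact subgroup of $P$ is $U$-conjugate to a subgroup of $K$.
\end{enumerate}
Let $F$ be a Zariski closed subgroup of $U\rtimes K$. Its image in $K$ is closed,
so (A1) and (A2) give:
\begin{enumerate}
\item[(A3)] $F\cap U$ is connected and co-compact in $F$, and $F$ is conjugate to
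a group $U_1\rtimes K_1$ with $U_1\subseteq U$, $K_1\subseteq K$.
\end{enumerate}
Finally, put $V=U/C_1(U)$. The vector group $C_{n-1}(U)/C_n(U)$ is an
$\Aut(U)$-equivariant quotient of $V^{\otimes n}$. Hence:
\begin{enumerate}
\item[(A4)] The eigenvalues of $\theta\in\Aut(U)$ on $\fr u$ are products of its
eigenvalues on $V$. In particular, if $\theta$ lies in a compact subgroup of
$\Aut(U)$ and is unipotent on $V$, then $\theta$ is the identity.
\end{enumerate}
\end{varrem}

\section{Zariski dense subgroups}

\begin{Lem}\label{dense}
Let $E=U\rtimes K$ with $K\subseteq\Aut(U)$. Let $G$ be a closed co-compact
subgroup such that $UG$ is dense in $E$. Then:

{\rm (a)} $G$ is Zariski dense in $E$.

{\rm (b)} $G\cap U$ is the largest nilpotent normal subgroup of $G$.

{\rm (c)} Every compact normal subgroup of $G$ is trivial.
\end{Lem}

\begin{proof}
(a) Let $F$ be the Zariski closure of $G$. By (A3), $F\cap U$ is connected and
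co-compact in $E$, so it equals $U$ by (A1). Thus $F$ is closed and contains
$UG$.

(b) Let $x=uk$ belong to a nilpotent normal subgroup of $G$. For some $m$, the
$m$-fold commutator $[x,[x,\dots,[x,y]\dots]]$ is trivial for all $y\in G$,
hence by (a) for all $y\in E$. Taking $y\in U$ gives $(k-1)^m=0$ on $V$. So
$k=e$ by (A4).

(c) A compact normal subgroup $C$ of $G$ is Zariski closed, hence normal in $E$
by (a). Therefore $[C,U]\subseteq C\cap U=\{e\}$. So $C$ acts trivially on $V$,
and (A4) gives $C\subseteq U$, i.e., $C=\{e\}$.
\end{proof}

In the next result neither co-compactness nor faithfulness is assumed.

\begin{Pro}\label{key}
Let $G$ be a closed Zariski dense subgroup of $E=U\rtimes K$ which is compactly
generated and has polynomial growth. Put $G'=\overline{[G,G]}$. Then:

{\rm (a)} $[\fr k,\fr e]\subseteq\fr g'$.

{\rm (b)} $G$ is co-compact in $E$.

{\rm (c)} $G'\cap C_n(U)$ is co-compact in $C_n(U)$ for every $n\ge1$.
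\end{Pro}

\begin{proof}
(a) For $x\in G$ we have
\[ \Ad(x)\fr g\subseteq\fr g,\qquad \Ad(x)\fr g'\subseteq\fr g',\qquad
(\Ad(x)-1)\fr g\subseteq\fr g'. \]
These conditions are polynomial in $x$, so they hold for all $x\in E$. Thus
$\fr g$ and $\fr g'$ are ideals of $\fr e$, and
$[\fr e,\fr g]\subseteq\fr g'$.

It follows that $G$ acts on $\fr e/\fr g$ through the discrete group $G/G^0$. By
(G1) and (G3), a subgroup of finite index in $G$ acts through a nilpotent group.
Passing to its Zariski closure, we get the same for $E^0$. So
$\ad(\fr e/\fr g)$ is a nilpotent Lie algebra, and therefore $\fr e/\fr g$ is
nilpotent.

For $Y\in\fr k$ the operator $\ad Y$ on $\fr e$ is semisimple, whence
$[Y,\fr e]=(\ad Y)^m\fr e$ for all $m\ge1$. A large $m$ gives
$[Y,\fr e]\subseteq\fr g$. Then $m=2$ gives
$[Y,\fr e]\subseteq[Y,\fr g]\subseteq\fr g'$.

(b) The group $W=\exp(\fr g'\cap\fr u)$ is closed, connected and normal in $E$.
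By (a),
\[ W\subseteq G',\qquad [K^0,K^0]\subseteq G',\qquad E^0/W=(U/W)\times K^0. \]
Let $p\colon E^0\to U/W$ be the projection, and put $G_0=G\cap E^0$,
$L=p(G_0)$. Since $G_0\supseteq W$ and $K^0$ is compact, $L$ is closed. If $L$
lies in a closed connected subgroup $U_1/W$, then $G_0$ lies in the Zariski
closed group $U_1K^0$. As $G_0$ has finite index in $G$, this forces $U_1=U$. By
(A1), $L$ is co-compact in $U/W$. Hence $G_0$ is co-compact in $E^0$, and (b)
follows.

(c) Put $D=G'\cap C_n(U)$ and take $x\in C_n(G_0)$. Since $n\ge1$, we have
$x\in G'$, and the $K$-component $k$ of $x$ belongs to $[K^0,K^0]$. Also
$p(x)\in C_n(U/W)$. So $x=cwk$ with $c\in C_n(U)$ and $w\in W$. As $x,w,k$ are
all in $G'$, we obtain $c\in D$. This shows
\[ p(D)\supseteq C_n(L),\qquad\text{and clearly}\qquad D\supseteq C_n(U)\cap W. \]
By (A1), $C_n(L)$ is Zariski dense in $C_n(U/W)$. Thus any closed connected
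subgroup of $C_n(U)$ containing $D$ maps onto $C_n(U/W)$ and contains the kernel
$C_n(U)\cap W$. It is therefore all of $C_n(U)$, and (A1) gives (c).
\end{proof}

\begin{Rem}
For discrete $G$ and faithful $K$, part (a) says that $K$ is finite. So it may
be read as an extension of the first Bieberbach theorem, in Auslander's form
\cite{Au}, to non-discrete groups.
\end{Rem}

\section{Growth formula and $\FC_G$-series}

\begin{proof}[Proof of Theorem\;\ref{thB}]
Write $U=\widetilde N$, $E=\widetilde G$ and $C_n=C_n(U)$. By
Lemma\;\ref{dense}, $G$ is Zariski dense in $E$ and $H_0=N$.

(ii) Let $n\ge1$. Since $C_n$ is normal in $E$, the group $H_n$ is normal in
$G$. Proposition\;\ref{key}\,(c) says that
$\overline{[G,G]}\cap H_n=G'\cap C_n$ is co-compact in $C_n$. This gives both
compactness assertions.

By (T2), $G/H_n$ is now a closed co-compact subgroup of $(U/C_n)\rtimes K$, with
dense image in $K$. By (A4), $K$ acts faithfully on $U/C_n$. So
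Lemma\;\ref{dense}\,(c) excludes non-trivial compact normal subgroups in
$G/H_n$. Moreover, $H_{n-1}/H_n$ is the intersection of $G/H_n$ with the vector
group $C_{n-1}/C_n$. This vector group is central in $U/C_n$, and $E$ acts on it
through $K$. Hence $H_{n-1}/H_n$ is torsion free, central in $N/H_n$, and an
$\FC_G$-group.

(i) Both $G$ and $U$ are co-compact in $E$. By (G1) and (G2), the growth of $G$
is $\sum_{n\ge1}n\dim(C_{n-1}/C_n)$. For $n\ge2$ the closed subgroup
$H_{n-1}/H_n$ is co-compact in $C_{n-1}/C_n$, so its rank is
$\dim(C_{n-1}/C_n)$. For $n=1$, let $V_1$ be the span of $N/H_1$ in $V=U/C_1$,
and put $V_2=V/V_1$. Then $\rk(N/H_1)=\dim V_1$, and it remains to prove
$\rk(G/N)=\dim V_2$.

The subspace $V_1$ is invariant under $G$, hence under $K$. The group $G/H_1$
meets $V_1$ in the co-compact subgroup $N/H_1$. By (T2), $Q=G/N$ is a closed
co-compact subgroup of $F=V_2\rtimes K$. By Proposition\;\ref{key}\,(a),
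$[\fr k,\fr u]$ is contained in $\fr g\cap\fr u$, the Lie algebra of $N$. So the
kernel $K_1$ of the action of $K$ on $V_2$ contains $K^0$ and has finite index.

Conjugating $vk\in F$ by $w\in V_2$ replaces $v$ by $v+(1-k)w$. Hence
$B(F)=V_2\times K_1$. Since $Q$ is closed and co-compact in $F$, we get
\[ B(Q)=Q\cap B(F)=Q\cap(V_2\times K_1). \]
This group has finite index in $Q$. It projects, with compact kernel, onto a
closed co-compact subgroup of $V_2$. Therefore $\rk(Q)=\rk(B(Q))=\dim V_2$.
\end{proof}

\section{The algebraic hull}

In this section $G$ and $H$ are compactly generated l.c.\ groups of polynomial
growth. For the induction it is convenient to allow compact kernels.

\begin{Def}
A {\it hull} of $H$ is a proper homomorphism $j\colon H\to E=U\rtimes K$, where
$K\subseteq\Aut(U)$ is compact, $j(H)$ is co-compact and $Uj(H)$ is dense in
$E$. Thus $E\subseteq\Aff(U)$, and $K$ is the closure of the group of linear
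parts of $j(H)$.
\end{Def}

\begin{Pro}\label{unique}
Let $j\colon H\to E=U\rtimes K$ and $j'\colon H\to E'=U'\rtimes K'$ be hulls.
Then there is an isomorphism $\phi\colon E\to E'$ with $\phi\circ j=j'$ and
$\phi(U)=U'$.
\end{Pro}

\begin{proof}
The group $\Gamma=\{(j(h),j'(h)):h\in H\}$ is closed in $E\times E'$ and is a
quotient of $H$. Let $F$ be its Zariski closure. By (A3) and
Proposition\;\ref{key}\,(b), $\Gamma$ is co-compact in $F$. The projections
$q\colon F\to E$ and $q'\colon F\to E'$ are proper on $\Gamma$, hence proper by
(T1).

By (A3), $U_F=F\cap(U\times U')$ is connected and co-compact in $F$. So $q(U_F)$
is a closed connected subgroup of $U$ which is co-compact in $E$, and (A1) gives
$q(U_F)=U$. The closed group $q(F)$ then contains $Uj(H)$, so $q$ is surjective.
In the same way $q'(U_F)=U'$ and $q'$ is surjective.

Now $q'(\ker q)$ is a compact normal subgroup of $E'$. It is trivial by
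Lemma\;\ref{dense}\,(c), applied to $E'$ itself. Hence $q$ is injective, and by
symmetry so is $q'$. Take $\phi=q'\circ q^{-1}$.
\end{proof}

\begin{Cor}\label{affine}
Let $j\colon H\to U\rtimes K$ be a hull and $\alpha\in\Aut(H)$. Then there is
$a\in\Aff(U)$ such that $j(\alpha(h))=a\,j(h)\,a^{-1}$ for all $h\in H$.
\end{Cor}

\begin{proof}
Take $\phi$ as above for $j'=j\circ\alpha$. By (A2) there is $u\in U$ such that
$\psi(x)=u^{-1}\phi(x)u$ maps $K$ into $K$. Put $\theta=\psi|U$. For $k\in K$,
the element $\psi(k)\in\Aut(U)$ acts on $U$ as $\theta k\theta^{-1}$. So $\psi$
is conjugation by $\theta$, and $a=u\theta$ has the required property.
\end{proof}

\begin{Lem}\label{extend}
Let $H$ be a closed normal subgroup of the Lie group $G$, and assume that $G/H$
is compact or isomorphic to $\Z$ or $\R$. Then every hull
$j\colon H\to U\rtimes K$ extends to a homomorphism $\rho\colon G\to\Aff(U)$.
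\end{Lem}

\begin{proof}
Let $Z$ be the centralizer of $j(H)$ in $\Aff(U)$. By Lemma\;\ref{dense}\,(a) it
centralizes $U\rtimes K$. A map of $U$ commuting with all left translations is a
right translation $x\mapsto xz$, and this commutes with $K$ iff $K$ fixes $z$.
So $Z$ is isomorphic to the group of $K$-fixed points in $U$. That group is the
exponential of a subalgebra, so it is connected, simply connected and nilpotent.

Consider the closed subgroup
\[ P=\{(g,a)\in G\times\Aff(U):\ a\,j(h)\,a^{-1}=j(ghg^{-1})
\text{ for all }h\in H\}. \]
By Corollary\;\ref{affine} it projects onto $G$, with kernel $Z$. The graph
$\Delta$ of $j$ is a closed normal subgroup of $P$, and we get an exact sequence
of Lie groups
\[ 1\longrightarrow Z\longrightarrow P/\Delta\longrightarrow G/H
\longrightarrow1. \]
This sequence splits. For compact $G/H$ use (A2). For $\Z$ or $\R$, lift a
generator or a one-parameter subgroup. The preimage in $P$ of a closed
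complement to $Z$ contains $\Delta$ and projects bijectively, hence
isomorphically, onto $G$. It is the graph of the required $\rho$.
\end{proof}

\begin{Pro}\label{step}
Let $G,H$ be as in Lemma\;\ref{extend}. If $H$ has a hull, then so has $G$.
\end{Pro}

\begin{proof}
Let $j\colon H\to E=U\rtimes K$ be a hull and let $\rho$ extend $j$.

$(\alpha)$ Suppose that $G/H$ is compact. Then the linear parts of $\rho(G)$
have compact closure $K^*\supseteq K$. The homomorphism
$\rho\colon G\to U\rtimes K^*$ is proper by (T1), and already $j(H)$ is
co-compact in $U\rtimes K^*$. So $\rho$ is a hull.

$(\beta)$ Now let $G/H\cong A$, where $A=\Z$ or $\R$. Choose a splitting
$t\mapsto g_t$, so that $G=H\rtimes A$, and let $\theta_t$ be the linear part of
$\rho(g_t)$. Since $\rho(g_t)$ normalizes $j(H)$, $\theta_t$ normalizes $K$ and
$\rho(g_t)$ normalizes $E$. We claim that all eigenvalues of $\theta_1$ on
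$\fr u$ have modulus $1$.

Let $t\in A$ act on $E$ by conjugation with $\rho(g_t)$. Then
$hg_t\mapsto(j(h),t)$ is a proper homomorphism $G\to E\rtimes A$ with co-compact
image. By (G1), polynomial growth passes to $E\rtimes A$, to its subgroup
$U\rtimes\Z$, and to the quotient $V\rtimes\Z$, in which $1\in\Z$ acts by
$\theta_1$.

If the claim fails, then by (A4) some positive or negative power $\tau$ of
$\theta_1$ has an eigenvalue $\mu$ on $V$ with $|\mu|\ge2$. Choose an
$\R$-linear map $\ell\colon V\to\C$ and $v\in V$ with $\ell\circ\tau=\mu\ell$
and $\ell(v)=1$. By Horner's scheme, the $2^n$ vectors
\[ \sum_{i=0}^{n-1}\varepsilon_i\tau^iv,\qquad\varepsilon_i\in\{0,1\}, \]
have word length $O(n)$ in $V\rtimes\Z$. Their images under $\ell$ are at mutual
distance at least $1$, because $|\mu|^m-\sum_{i<m}|\mu|^i\ge1$. So the
translates of a fixed small neighbourhood by these vectors are disjoint. This
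contradicts polynomial growth and proves the claim.

$(\gamma)$ Apply the Jordan decomposition to $\theta_1$ if $A=\Z$, and to the
derivation generating $(\theta_t)$ if $A=\R$. This gives
\[ \theta_t=s_t\,e^{tX}\qquad(t\in A), \]
where $X$ is a nilpotent derivation of $\fr u$ and $t\mapsto s_t$ is a
homomorphism whose values are semisimple automorphisms commuting with $X$. By
$(\beta)$, the group $\{s_t\}$ is relatively compact.

The normalizer of $K$ in $\Aut(U)$ is Zariski closed, so it contains $s_t$ and
$e^{tX}$ for $t\in A$. For $k\in K$, the polynomial $t\mapsto e^{tX}ke^{-tX}$ is
therefore bounded on $\Z$, hence constant. It follows that the closure $K^*$ of
$K\{s_t:t\in A\}$ is a compact group commuting with $X$.

Put $U^*=U\rtimes\R$, with $t$ acting by $e^{tX}$. This is a connected, simply
connected nilpotent Lie group, and $K^*$ acts faithfully on it by
$k(u,t)=(k(u),t)$. We can identify $E^*=U^*\rtimes K^*$ with the closed subgroup
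\[ \{(u\,e^{tX}k,\;t):\ u\in U,\ t\in\R,\ k\in K^*\}
\ \subseteq\ \Aff(U)\times\R. \]
Define $j^*(hg_t)=(\rho(hg_t),t)$. If $j(h)$ has linear part $k$, then
$\rho(hg_t)$ has linear part $e^{tX}ks_t$. So $j^*$ is a homomorphism into $E^*$
with dense image in $K^*$. It is proper, since a bound on $j^*(hg_t)$ bounds $t$
and then $j(h)$. Finally, $j^*(H)$ is co-compact in the kernel $U\rtimes K^*$ of
$E^*\to\R$, and the image $A$ of $j^*(G)$ is co-compact in $\R$. So $j^*(G)$ is
co-compact in $E^*$, and $j^*$ is a hull.
\end{proof}

\begin{proof}[Proof of Theorem\;\ref{thA}]
By (G4), $G$ is a Lie group and $G^0/R$ is compact, where $R$ is the radical of
$G^0$. The connected solvable Lie group $R$ has a finite subnormal series of
closed subgroups whose factors are lines or circles. By (G3), $G/G^0$ has a
finite subnormal series with finite or infinite cyclic factors. Together these
give closed subgroups
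\[ \{e\}=G_0\triangleleft G_1\triangleleft\dots\triangleleft G_m=G \]
such that each $G_{i+1}/G_i$ is compact or isomorphic to $\Z$ or $\R$. Every
$G_i$ is compactly generated, and has polynomial growth by (G1).

Starting from the trivial group, Proposition\;\ref{step} yields a hull for each
$G_i$ in turn. The hull of $G$ has compact, hence trivial, kernel. So it is an
isomorphism onto a closed subgroup with the required properties. Uniqueness is
Proposition\;\ref{unique}.
\end{proof}

\begin{Ex}
Take the group $G=\C^2\rtimes\Z$ from \cite{Lo4}\;Ex.\,1.4\,(a), where $1\in\Z$
acts by $(z,w)\mapsto\beta\,(z,w+z)$. Assume that $|\beta|=1$ and that $\beta$
is not a root of unity. Step $(\gamma)$ with $H=U=\C^2$ gives $s_1=\beta$ and
$X(z,w)=(0,z)$. So $\widetilde N=\C^2\rtimes\R$ and $K$ is the circle. Here
$N=\C^2$ is not co-compact in $\widetilde N$, which shows that $n\ge1$ is needed
in Proposition\;\ref{key}\,(c). The missing dimension is $\rk(G/N)=1$. With
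$H_1=\{0\}\times\C$, the formula gives $d=1+2+2\cdot2=7$.
\end{Ex}

\end{document}
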